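\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Invariant curves of nilpotent parabolic points by shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider planar maps with a fixed point whose linear part is a Jordan block with eigenvalue $1$, and we give a short proof of the theorems of Cuf\'i-Cabr\'e and Fontich on their stable curves. One argument covers $C^r$, $C^\infty$ and analytic maps, including the \emph{a posteriori} statements, under weaker conditions on $r$. A time-dependent rescaling turns the fixed point into a saddle. A shadowing lemma then provides one orbit, and the same lemma, applied to the polygon through that orbit, provides the curve. In one borderline situation the original differentiable statements are false; we give a counterexample and a corrected estimate.
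\end{abstract}

\section{Introduction}

Stable and unstable manifolds organize the dynamics near a fixed point, and they may exist even if the point is not hyperbolic. Parabolic points are a standard example. They occur at Bogdanov--Takens bifurcations and, after a compactification \cite{Mc}, at infinity in problems of Celestial Mechanics.

This paper concerns the planar maps
\begin{equation}\label{general}
F(x,y)=\big(x+cy+f_1(x,y),\; y+f_2(x,y)\big),\qquad c>0,
\end{equation}
where $f_1$ and $f_2$ vanish at the origin together with their first derivatives.

Fontich \cite{Fo} divided these maps into three cases and, adapting the method of \cite{Mc}, found analytic stable curves for analytic maps. For generic holomorphic maps of this type, Abate \cite{Ab} obtained parabolic curves by blowing up and applying the results of Hakim \cite{Ha}. Finitely differentiable curves for $C^\infty$ maps in the first case were found in \cite{ZZ} with Schauder's theorem.

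The closest work, and the source of the statements proved here, is that of Cuf\'i-Cabr\'e and Fontich \cite{CF}. They solve the equation $F\circ K=K\circ R$ with $R$ a polynomial and $K$ as regular as $F$ away from the fixed point. For analytic maps they correct a formal solution of high order in a space of holomorphic functions on a sector. For $C^r$ maps they start from the curve of the Taylor polynomial, differentiate the equation $r$ times, and apply the fiber contraction theorem to the resulting system. The later works on nilpotent tori \cite{CF2} and on maps tangent to the identity in Banach spaces \cite{BMS} are set in the analytic category, and we know of no other proof of the $C^r$ result.

Here we work with orbits instead of parameterizations. If the $j$-th iterate is measured on its natural scale, $F$ becomes an Euler step of length $1/j$ near a saddle. Approximate orbits are then shadowed by true ones, by a contraction in $\ell^\infty$. We first shadow an approximate orbit and obtain a true orbit $(z_j)$. We then shadow the sequences $z_j+\theta(z_{j+1}-z_j)$. The resulting orbits fill the stable curve, and the implicit function theorem shows that they depend on $\theta$ as regularly as $F$ allows. Thus we need neither equations for the higher derivatives nor the fiber contraction theorem, and at most one correction of the formal solution is required. The three cases and all regularity classes are treated together.

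Each ingredient has a history. The use of the implicit function theorem on a space of orbits is Irwin's \cite{Ir}, and a Lyapunov--Perron argument for steps of length $1/j$ appears in \cite{PPW}. The rescaling, with its eigenvalue $-1$, comes from the theory of Kovalevskaya exponents of quasi-homogeneous differential equations \cite{KF}. Interpolating between consecutive iterates is the idea behind L\'evy's solution of Abel's equation in dimension one \cite{Le,Sz}. Fefferman \cite{Fe} combines a weighted shadowing estimate with the graph transform for a different degenerate planar map. From these works we take ideas only: the proof below is self-contained.

The main results are Theorems \ref{thm:main} and \ref{thm:post}, stated in Section \ref{sec:results}. They contain the four main theorems of \cite{CF}, except in one borderline situation in which the two differentiable statements of \cite{CF} do not hold (Proposition \ref{prop:example}). Section \ref{sec:formal} introduces the rescaling and the formal approximations. In Section \ref{sec:curves} we deduce the theorems from three lemmas, which are proved in Section \ref{sec:proofs}. Section \ref{sec:conclusions} contains the conclusions.

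\section{Statement of the main results}\label{sec:results}

\subsection{The reduced form and the three cases}

Let $F$ be of class $C^r$, with $r\in\{3,4,\dots,\infty,\omega\}$, where $C^\omega$ means real analytic. Lower bounds on $r$ are void if $r=\infty$ or $\omega$. Taking $y+f_1/c$ as the second coordinate, we bring \eqref{general} to the reduced form
\begin{equation}\label{reduced}
F(x,y)=\big(x+cy,\;y+f(x,y)\big),\qquad c>0.
\end{equation}
We write the Taylor expansion of $f$ as
\[
(a_kx^k+\cdots)+y\,(b_lx^{l-1}+\cdots)+y^2(\cdots),\qquad k,l\ge2,
\]
with $k=\infty$ or $l=\infty$ if the corresponding group of terms is absent. \emph{Throughout the paper $F$ satisfies the hypotheses of one row of the following table}, which also defines some constants.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|ccccc}
\text{case}&\text{hypotheses}&N&d&(a,b)&n_*&r_*\\ \hline
1& k<2l-1,\ a_k>0,\ r>k & k&2&(a_k,0)&k&3k/2\\
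2& k=2l-1,\ a_k>0,\ b_l\ne0,\ r>2l-1 & l&1&(a_k,b_l)&l-1&3l-1\\
3& k>2l-1,\ b_l<0,\ r>2l-1 & l&1&(0,b_l)&l-1&3l-1
\end{array}
\]
We put $m=N-1$. In all cases $n_*=d+m-1$, the hypothesis on $r$ reads $dr>d+2m$, and $r\ge r_*$ is equivalent to $dr>d+3m$.

The system
\begin{equation}\label{balance}
cY=dR_N,\qquad a+bY=(d+m)R_NY
\end{equation}
has exactly one solution $(Y,R_N)$ with $R_N<0$. It is given by $Y=dR_N/c$ and
\[
R_N=-\sqrt{\frac{c\,a_k}{2(k+1)}},\qquad
R_N=\frac{b_l-\sqrt{b_l^2+4ca_kl}}{2l},\qquad
R_N=\frac{b_l}{l}
\]
in cases 1, 2 and 3, respectively.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $F$ be as above. In cases $2$ and $3$ with $l=2$, assume $r\ge5$. Then there exist $\rho>0$, a polynomial $R(t)=t+R_Nt^N+R_{2N-1}t^{2N-1}$ and a $C^1$ map $K:[0,\rho)\to\R^2$, of class $C^r$ on $(0,\rho)$, such that $F\circ K=K\circ R$ and
\begin{equation}\label{formK}
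K(t)=(t^d,\,Yt^{d+m})+\big(O(t^{d+1}),\,O(t^{d+m+1})\big).
\end{equation}
In the excluded situation $l=2$, $r=4$, the same holds with the remainder in \eqref{formK} replaced by $(O(t^{2-\eps}),O(t^{3-\eps}))$, for any given $\eps\in(0,1)$.
\end{theorem}

The second theorem starts from an approximate solution, however it was obtained.

\begin{theorem}\label{thm:post}
Let $F$ be as above, and let $\hat K$, $\hat R$ be real analytic near $0$, with
\[
\hat K(t)=(t^d,\,\hat Yt^{d+m})+\big(O(t^{d+1}),\,O(t^{d+m+1})\big),\qquad
\hat R(t)=t+\hat R_Nt^N+O(t^{N+1})
\]
and $\hat R_N<0$. Assume that, for some integer $n\ge d$,
\begin{equation}\label{error}
F(\hat K(t))-\hat K(\hat R(t))=\big(O(t^{n+N}),\,O(t^{n+2N-1})\big).
\end{equation}
Then there exist $\rho>0$, an analytic map $R$ and a $C^1$ map $K:[0,\rho)\to\R^2$, of class $C^r$ on $(0,\rho)$, such that $F\circ K=K\circ R$ and the following holds.
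\begin{itemize}
\item[(i)] If $n\ne n_*$, then $R=\hat R$ and $K-\hat K=(O(t^{n+1}),O(t^{n+N}))$.
\item[(ii)] If $n=n_*$ and $r\ge r_*$, then $R=\hat R+\gamma t^{2N-1}$ for some $\gamma\in\R$, and $K-\hat K$ is as in (i).
\item[(iii)] If $n=n_*$ and $r<r_*$, then, for any given $\eps\in(0,1)$, one can take $R=\hat R$ and $K-\hat K=(O(t^{n+1-\eps}),O(t^{n+N-\eps}))$.
\end{itemize}
\end{theorem}

The loss of $\eps$ in these theorems cannot be removed.

\begin{proposition}\label{prop:example}
Let $l\ge2$, $q(x)=x^{3l-2}/\log(1/|x|)$, $q(0)=0$, and
\[
F(x,y)=\big(x+y,\;y+x^l-(x+y)^l+q(x)\big).
\]
This map is in case $3$ with $r=3l-2$, and $\hat K(t)=(t,-t^l)$, $\hat R(t)=t-t^l$ satisfy \eqref{error} with $n=l-1$. However, $F\circ K=K\circ R$ has no solution on an interval $(0,\rho)$ with $K(t)=(t+O(t^l),o(1))$ and $R(t)=t-t^l+O(t^{2l-1})$ analytic at $0$.
\end{proposition}

\subsection{Comparison with the earlier statements}

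We use the numbering of the arXiv version of \cite{CF}. Theorems 2.1 and 2.3 there are the case $r=\omega$ of Theorems \ref{thm:main} and \ref{thm:post}. The differentiable results, Theorems 2.7 and 2.10 there, assume the hypotheses of our table and further conditions.

In case 1 the further condition is $r\ge r_*$. In case 2 it includes
\[
(r-2l+2)(r-l+1)>2l(l-1)\beta+k\,ca_k/R_N^2,\qquad \beta=|b_l/R_N|.
\]
By \eqref{balance}, $ca_k/R_N^2\ge l-\beta$. Since $2l(l-1)>k=2l-1$, the right hand side exceeds $l(2l-1)$, which is the value of the left hand side at $r=3l-2$. Hence again $r\ge r_*$. In these two cases our theorems therefore give all the conclusions of \cite{CF}.

In case 3 the further condition is $(r-2l+2)(r-l+1)>l(l-1)$, which allows $r<r_*$. The estimate asserted in \cite[Theorem 2.10]{CF} is $K-\hat K=(O(t^\mu),O(t^{\mu+N-1}))$, with $\mu=\min\{n+1,r-2l+2\}$. It follows from (i), (ii) or (iii) unless
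\[
n=l-1\qquad\text{and}\qquad r=3l-2 .
\]
Likewise, Theorem \ref{thm:main} gives \cite[Theorem 2.7]{CF} unless $l=2$ and $r=4$. Proposition \ref{prop:example} shows that the statements of \cite{CF} fail for exactly these values. The discrepancy appears to come from Lemma 5.7 there, which bounds a Lipschitz constant by the maximum of two quantities where their sum is needed.

We deal only with stable curves. For the passage to unstable ones, see \cite[Section 2.4]{CF}.

\section{Rescaling and formal approximation of the curves}\label{sec:formal}

We introduce
\[
\Lambda_t=\diag(t^d,t^{d+m}),\qquad \Pi=\tfrac1m\diag(d,d+m),\qquad \kappa=-mR_N>0,\qquad \zeta_*=(1,Y),
\]
so that $\Lambda_t=t^{m\Pi}$. We also put
\[
W(x,y)=(cy,\;ax^k+byx^{l-1}),\qquad A=\Pi+\kappa^{-1}DW(\zeta_*),
\]
where terms with a zero coefficient are omitted. With this notation \eqref{balance} reads
\begin{equation}\label{balance2}
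W(\zeta_*)=-\kappa\,\Pi\zeta_* .
\end{equation}
An estimate or a limit holds \emph{in $C^r_{\rm loc}$} if it holds, uniformly on bounded subsets of $\R^2$, for each derivative of finite order at most $r$. If $r=\omega$ we require it on bounded subsets of $\C^2$.

\begin{lemma}\label{lem:scale}
We have $\Lambda_t^{-1}\circ F\circ\Lambda_t=\id+t^mW_t$, where $W_t=W+O(t)$ in $C^r_{\rm loc}$ as $t\to0^+$. The eigenvalues of $A$ are $-1$, with eigenvector $\Pi\zeta_*$, and a number $\lambda>0$.
\end{lemma}

\begin{proof}
Explicitly, $W_t(x,y)=(cy,\,t^{-d-2m}f(t^dx,t^{d+m}y))$. Give $x$ and $y$ the weights $d$ and $d+m$. By the inequalities in the table, the terms $ax^k+byx^{l-1}$ have weight $d+2m$ and all the other terms of $f$ have larger weight. Fix any finite $p\le r$ with $dp>d+2m$. The Taylor polynomial of $f$ of degree $p$ then contributes $ax^k+byx^{l-1}+O(t)$. For $i\le p$, the $i$-th derivative of the Taylor remainder is $O(|(x,y)|^{p-i})$, so its contribution to $D^iW_t$ is $O(t^{-d-2m}\,t^{di}\,t^{d(p-i)})=O(t)$. If $f$ is analytic, this also holds for complex $x,y$.

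Differentiating $W(\Lambda_t\zeta)=t^m\Lambda_tW(\zeta)$ at $t=1$ gives $DW(\zeta)\Pi\zeta=(I+\Pi)W(\zeta)$. Together with \eqref{balance2}, this yields $A\Pi\zeta_*=-\Pi\zeta_*$. The other eigenvalue is
\[
\lambda=\operatorname{tr}A+1=2(d+m)/m+b/\kappa .
\]
By \eqref{balance}, $b-(d+m)R_N=-a/Y\ge0$, that is, $b/\kappa\ge-(d+m)/m$. Hence $\lambda>0$.
\end{proof}

Let $\hat K,\hat R$ have the form given in Theorem \ref{thm:post}, and put $\hat\zeta=(1,\hat Y)$. By Lemma \ref{lem:scale},
\[
F\circ\hat K-\hat K\circ\hat R=t^m\Lambda_t\big(W(\hat\zeta)-m\hat R_N\Pi\hat\zeta+O(t)\big).
\]
Thus \eqref{error} forces $(\hat Y,\hat R_N)=(Y,R_N)$, and conversely this equality gives \eqref{error} with $n=d$.

For real $\nu>0$, we say that $(\hat K,\hat R)$ is an \emph{approximation of order $\nu$} if both maps are real analytic near $0$ and
\[
\hat K=\Lambda_t(\zeta_*+O(t)),\qquad \hat R=t+R_Nt^N+O(t^{N+1}),\qquad
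F\circ\hat K-\hat K\circ\hat R=\Lambda_t\,O(t^{m+\nu}).
\]
Condition \eqref{error} corresponds to $\nu=n+1-d$, and $n=n_*$ corresponds to $\nu=m$.

The next result is the inductive step of the algorithm in \cite[Section 3]{CF}, written in terms of $A$. The proofs of the theorems use it only for $\nu=m$.

\begin{proposition}\label{prop:step}
Let $(\hat K,\hat R)$ be an approximation of integer order $\nu\ge1$, and assume $dr>d+2m+\nu$. Then there exist $v\in\R^2$ and $\gamma\in\R$, with $\gamma=0$ if $\nu\neq m$, such that $(\hat K+t^\nu\Lambda_tv,\ \hat R+\gamma t^{N+\nu})$ is an approximation of order $\nu+1$.
\end{proposition}

\begin{proof}
Fix a finite $p\le r$ with $dp>d+2m+\nu$. Replacing $F$ by its Taylor polynomial of degree $p$ makes the error $F\circ\hat K-\hat K\circ\hat R$ analytic and changes it by $(0,O(t^{dp}))=\Lambda_tO(t^{m+\nu+1})$. So the error has the form $t^{m+\nu}\Lambda_t(e+O(t))$ with $e\in\R^2$.

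Let $\delta=t^\nu\Lambda_tv$. By Lemma \ref{lem:scale} and Taylor's formula,
\begin{align*}
F\circ(\hat K+\delta)-F\circ\hat K&=\delta+t^{m+\nu}\Lambda_t\big(DW(\zeta_*)v+O(t)\big),\\
(\hat K+\delta)\circ(\hat R+\gamma t^{N+\nu})-\hat K\circ\hat R&=\delta+t^{m+\nu}\Lambda_t\big(R_N(\nu I+m\Pi)v+\gamma m\Pi\zeta_*+O(t)\big).
\end{align*}
Hence we have to solve
\[
\kappa\big(A+\tfrac\nu m I\big)v-\gamma m\Pi\zeta_*=-e .
\]
If $\nu\ne m$ the matrix is invertible and we take $\gamma=0$. If $\nu=m$, its range is the eigenspace of $A$ for $\lambda$, which together with $\Pi\zeta_*$ spans $\R^2$.
\end{proof}

\begin{remark}
Starting from $(\Lambda_t\zeta_*,\,t+R_Nt^N)$ and iterating, one obtains polynomial approximations of every order $\nu\le dr-d-2m$, with $\hat R=t+R_Nt^N+R_{2N-1}t^{2N-1}$. Theorem \ref{thm:post} turns them into expansions of a true parameterization.
\end{remark}

\section{Construction of the invariant curves}\label{sec:curves}

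\subsection{Moving norms and main lemmas}

At time $s$ we expect the parameter $t$ to be close to $(\kappa s)^{-1/m}$. Accordingly we define
\[
L_s=\Lambda_{(\kappa s)^{-1/m}}^{-1}=(\kappa s)^{\Pi},\qquad |z|_s=|L_sz|,
\]
where $|\cdot|$ is the maximum norm in a basis of eigenvectors of $A$. Note that $L_{s'}L_s^{-1}=(s'/s)^\Pi\to I$ if $s\to\infty$ and $s'-s$ stays bounded. We will use this without further mention.

Fix a neighborhood $U$ of the origin on which $F$ is injective. An \emph{orbit} is a sequence $(z_j)_{j\ge J}$ in $U$ with $z_{j+1}=F(z_j)$. A sequence is \emph{admissible} if $L_jz_j\to\zeta_*$.

\begin{lemma}[Shadowing]\label{lem:shadow}
Let $\sigma>0$, $\sigma\ne1$.
\begin{itemize}
\item[(a)] Let $(\hat z_j)$ be admissible, with $|F(\hat z_j)-\hat z_{j+1}|_j=O(j^{-1-\sigma})$. Then there is an orbit $(z_j)_{j\ge J}$ with $|z_j-\hat z_j|_j=O(j^{-\sigma})$. If the hypotheses hold uniformly in a parameter, so does the conclusion, with the same $J$.
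\item[(b)] If $\sigma>1$, two admissible orbits with $|z_j-z'_j|_j=O(j^{-\sigma})$ coincide wherever both are defined.
\end{itemize}
\end{lemma}

\begin{lemma}[The curve through an orbit]\label{lem:curve}
Let $(z_j)$ be an admissible orbit. Then there is a $C^r$ curve $P:[J,\infty)\to U$ such that $F(P(s))=P(s+1)$, $\lim_{s\to\infty}sL_sP'(s)=-\Pi\zeta_*$, and
\[
|P(j+\theta)-z_j-\theta(z_{j+1}-z_j)|_j=O(j^{-2})\qquad\text{uniformly for }0\le\theta<1 .
\]
\end{lemma}

The last lemma is the classical Fatou coordinate of a one-dimensional map; see \cite[\S10]{Mi}.

\begin{lemma}\label{lem:fatou}
Let $R(t)=t+R_Nt^N+O(t^{N+1})$ be real analytic near $0$. There is a decreasing analytic diffeomorphism $\Psi:(s_0,\infty)\to(0,\rho_0)$ such that $R(\Psi(s))=\Psi(s+1)$ and, as $s\to\infty$,
\[
\Psi(s)\sim(\kappa s)^{-1/m},\qquad s\Psi'(s)/\Psi(s)\to-1/m,\qquad s^2\Psi''(s)/\Psi(s)=O(1).
\]
\end{lemma}

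These three lemmas are proved in Section \ref{sec:proofs}.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:post}}

Both theorems are consequences of the following statement.

\begin{proposition}\label{prop:core}
Let $(\hat K,R)$ be an approximation of real order $\nu>0$, $\nu\ne m$. Then there is a $C^1$ map $K:[0,\rho)\to\R^2$, of class $C^r$ on $(0,\rho)$, with $F\circ K=K\circ R$ and $K-\hat K=\Lambda_tO(t^\nu)$.
\end{proposition}

\begin{proof}
Let $\sigma=\nu/m$, let $\Psi$ be given by Lemma \ref{lem:fatou}, and put $\hat P=\hat K\circ\Psi$. Since $\hat K$ is analytic, $t\hat K'(t)=\Lambda_t(m\Pi\zeta_*+O(t))$ and $t^2\hat K''(t)=\Lambda_tO(1)$. Since $L_s\Lambda_{\Psi(s)}\to I$, the chain rule gives
\begin{equation}\label{Phat}
L_s\hat P(s)\to\zeta_*,\qquad sL_s\hat P'(s)\to-\Pi\zeta_*,\qquad |\hat P''(s)|_s=O(s^{-2}).
\end{equation}
Moreover, by the definition of approximation,
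\[
|F(\hat P(s))-\hat P(s+1)|_s=O(\Psi(s)^{m+\nu})=O(s^{-1-\sigma}).
\]
Hence Lemma \ref{lem:shadow}(a) provides orbits $(z_j(\theta))$ with
\begin{equation}\label{ztheta}
|z_j(\theta)-\hat P(j+\theta)|_j=O(j^{-\sigma})\qquad\text{uniformly for }0\le\theta<1.
\end{equation}
Let $P$ be the curve that Lemma \ref{lem:curve} associates with the orbit $(z_j(0))$. We claim that
\begin{equation}\label{claim}
|P(s)-\hat P(s)|_s=O(s^{-\sigma}).
\end{equation}

Up to $O(j^{-2})$ in the norm $|\cdot|_j$, the restriction of $P$ to $[j,j+1)$ is the linear interpolation of $z_j(0)$ and $z_{j+1}(0)$. By \eqref{Phat}, the restriction of $\hat P$ is, up to the same error, the linear interpolation of $\hat P(j)$ and $\hat P(j+1)$. So \eqref{ztheta} with $\theta=0$ gives
\[
|P(s)-\hat P(s)|_s=O(s^{-\sigma}+s^{-2}),
\]
which is \eqref{claim} if $\sigma\le2$. If $\sigma>2$, it shows that the admissible orbits $(P(j+\theta))$ and $(z_j(\theta))$ are at distance $O(j^{-2})$. They coincide by Lemma \ref{lem:shadow}(b), and \eqref{claim} follows from \eqref{ztheta}.

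Now define $K(0)=0$ and $K=P\circ\Psi^{-1}$ on a small interval $(0,\rho)$. This map is $C^r$ on $(0,\rho)$. For $t=\Psi(s)$ we have $F(K(t))=P(s+1)=K(R(t))$, and \eqref{claim} says that $K-\hat K=\Lambda_tO(t^\nu)$. Finally, $sL_sP'(s)$ and $sL_s\hat P'(s)$ have the same limit, so
\[
t\big(K'(t)-\hat K'(t)\big)=\frac{\Psi(s)}{s\Psi'(s)}\;s\big(P'(s)-\hat P'(s)\big)=\Lambda_t\,o(1).
\]
As $d\ge1$, we get $K'(t)\to\hat K'(0)$ when $t\to0^+$. Therefore $K$ is $C^1$ on $[0,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:post}]
The pair $(\hat K,\hat R)$ is an approximation of order $\nu=n+1-d$, and $\Lambda_tO(t^\nu)=(O(t^{n+1}),O(t^{n+N}))$. In (i) we have $\nu\ne m$, and Proposition \ref{prop:core} applies directly. In (ii) we have $\nu=m$ and $dr>d+3m$. Proposition \ref{prop:step} raises the order to $m+1$ by adding $t^m\Lambda_tv$ to $\hat K$ and $\gamma t^{2N-1}$ to $\hat R$, and we apply Proposition \ref{prop:core} to the new pair. In (iii) we apply Proposition \ref{prop:core} with the order $m-\eps$.
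\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:post} to $\hat K=(t^d,Yt^{d+m})$ and $\hat R=t+R_Nt^N$, with $n=d$. We have $n=n_*$ only if $N=2$. Then $r_*=3$ in case 1 and $r_*=5$ in cases 2 and 3. So (i) or (ii) applies, except in cases 2 and 3 with $l=2$ and $r=4$, where (iii) applies.
\end{proof}

\section{Proofs of the technical results}\label{sec:proofs}

\subsection{Shadowing}

\begin{proof}[Proof of Lemma \ref{lem:shadow}]
\emph{The equation.} Let $t_j=(\kappa j)^{-1/m}$ and $F_j=L_{j+1}\circ F\circ L_j^{-1}$. By Lemma \ref{lem:scale},
\[
F_j=\Big(1+\frac1j\Big)^{\Pi}\circ\Big(\id+\frac{W_{t_j}}{\kappa j}\Big)=\id+\frac{V_j}{j},
\qquad V_j\to\Pi+\kappa^{-1}W\ \text{ in }C^r_{\rm loc}.
\]
The derivative of the limit at $\zeta_*$ is $A$. Put $\hat\zeta_j=L_j\hat z_j$ and write $L_jz_j=\hat\zeta_j+j^{-\sigma}w_j$. Then $z_{j+1}=F(z_j)$ becomes
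\begin{equation}\label{weq}
w_{j+1}=w_j+\frac1j\big(Bw_j+g_j(w_j)\big),\qquad B=A+\sigma I,
\end{equation}
where
\begin{equation}\label{gj}
g_j(w)=j(j+1)^\sigma\big[F_j(\hat\zeta_j+j^{-\sigma}w)-\hat\zeta_{j+1}\big]-jw-Bw .
\end{equation}
The hypothesis on $F(\hat z_j)-\hat z_{j+1}$ says precisely that $g_j(0)$ is bounded. Admissibility alone gives
\begin{equation}\label{Dg}
Dg_j(w)=j\big[(1+\tfrac1j)^\sigma-1\big]I+(1+\tfrac1j)^\sigma DV_j(\hat\zeta_j+j^{-\sigma}w)-B\longrightarrow0,
\end{equation}
uniformly for bounded $w$.

\emph{The linear problem.} Let $\ell^\infty$ be the space of bounded sequences indexed by $j\ge J$, with the supremum norm. For $h\in\ell^\infty$, the equation $w_{j+1}=w_j+(Bw_j+h_j)/j$ splits into two scalar equations
\[
w_{j+1}=(1+\mu/j)\,w_j+h_j/j,\qquad \mu\in\{\sigma-1,\ \sigma+\lambda\}.
\]
If $\mu<0$, then $|\mu|<1$, and by induction the solution with $w_J=0$ satisfies $|w_j|\le\|h\|/|\mu|$. If $\mu>0$, the nonzero solutions of the homogeneous equation are unbounded, and the only bounded solution is
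\[
w_j=-\sum_{i\ge j}\frac{h_i}{i}\,\pi_{j,i},\qquad \pi_{j,i}=\prod_{p=j}^{i}\Big(1+\frac\mu p\Big)^{-1}.
\]
Here again $|w_j|\le\|h\|/\mu$, because $\frac\mu i\pi_{j,i}=\pi_{j,i-1}-\pi_{j,i}$ telescopes. We obtain a linear solution operator $S:\ell^\infty\to\ell^\infty$ with $\|S\|\le1/\mu_0$, where $\mu_0=\min\{|\sigma-1|,\sigma+\lambda\}$ does not depend on $J$. If $\sigma>1$, then $Sh$ is the only bounded solution.

\emph{Proof of (a).} Take $C>0$ such that $|g_j(0)|\le\mu_0C/3$ for large $j$. By \eqref{Dg} there is $J$ such that, in addition, $\|Dg_j(w)\|\le\mu_0/2$ and $L_j^{-1}(\hat\zeta_j+j^{-\sigma}w)\in U$ for $j\ge J$ and $|w|\le C$. Then
\begin{equation}\label{fixed}
w\longmapsto S\,G(w),\qquad G(w)=\big(g_j(w_j)\big)_{j\ge J},
\end{equation}
is a $\frac12$-contraction that maps the closed ball of radius $C$ of $\ell^\infty$ into its interior. Its fixed point solves \eqref{weq}. If the hypotheses are uniform in a parameter, $C$ and $J$ can be chosen independently of it.

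\emph{Proof of (b).} Take $\hat z_j=z_j$, so that $g_j(0)=0$. The orbit $(z_j')$ gives a bounded solution $w$ of \eqref{weq}. Choose $C\ge\sup|w_j|$ and then $J$ as in (a). Since $\sigma>1$, the restriction of $w$ to $j\ge J$ is a fixed point of \eqref{fixed}, hence it is zero. So $z_j=z_j'$ for $j\geq J$, and also for the earlier indices because $F$ is injective on $U$.
\end{proof}

\subsection{The curve through an orbit}

\begin{proof}[Proof of Lemma \ref{lem:curve}]
Let $\zeta_j=L_jz_j$. By Lemma \ref{lem:scale} and \eqref{balance2},
\begin{equation}\label{uj}
u_j:=jL_j(z_{j+1}-z_j)=\kappa^{-1}W_{t_j}(\zeta_j)\longrightarrow-\Pi\zeta_* .
\end{equation}
So the sequences $\hat z_j(\theta)=z_j+\theta(z_{j+1}-z_j)$ are admissible, uniformly for $|\theta|\le1$. We apply the previous construction to them with $\sigma=2$. The maps \eqref{gj} now take the form
\[
g_j(\theta,w)=(j+1)^2\,V_j\Big(\zeta_j+\frac{\theta u_j}{j}+\frac{w}{j^2}\Big)+\text{(an affine function of $(\theta,w)$)}.
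\]
Hence, on bounded sets, their derivatives of order $i$ in $(\theta,w)$ satisfy
\begin{equation}\label{higher}
D^ig_j=O(j^{2-i})\qquad\text{for each finite $i$ with }2\le i\le r .
\end{equation}
Since $(\hat z_j(0))$ and $(\hat z_j(1))$ are orbits, $g_j(0,0)=g_j(1,0)=0$. By \eqref{higher} with $i=2$ and Taylor's formula, $\partial_\theta g_j(0,0)$ is bounded, and so is $D_wg_j(0,0)$ by \eqref{Dg}. Therefore $g_j$ and $Dg_j$ are also bounded on bounded sets, uniformly for large $j$.

In particular $g_j(\theta,0)$ is bounded, which is the hypothesis of Lemma \ref{lem:shadow}(a). Let $w(\theta)=S\,G(\theta,w(\theta))$ be the fixed point of \eqref{fixed}. It defines the admissible orbits
\[
P_j(\theta)=\hat z_j(\theta)+j^{-2}L_j^{-1}w_j(\theta),\qquad j\ge J,\quad |\theta|\le 1 .
\]

\emph{Regularity.} We check that $G$ is of class $C^r$ on $\{|\theta|<1,\ \|w\|<C\}\subset\R\times\ell^\infty$. Let $i$ be finite, with $3\le i\le r$. On the compact set $\{|\theta|\le1,\ |w|\le C\}\subset\R^3$, the derivatives of the $g_j$ up to order $i$ are uniformly bounded. Those of order $i$ are continuous and tend uniformly to zero by \eqref{higher}, so they are uniformly equicontinuous. The remainders in Taylor's formula are thus uniform in $j$, and $G$ is $C^i$, with derivatives computed term by term. Since $J$ does not depend on $i$, this includes $r=\infty$. If $r=\omega$, the bounds above hold on bounded subsets of $\C^3$. Taking $J$ large, the $g_j$, $j\geq J$, are holomorphic and uniformly bounded on a fixed complex neighborhood of the compact set, and $G$ is analytic by Cauchy's inequalities.

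Since $\|SD_wG\|\le\frac12$, the operator $I-SD_wG$ is invertible. By the implicit function theorem, $w:(-1,1)\to\ell^\infty$ is of class $C^r$, and $w'=(I-SD_wG)^{-1}S\,\partial_\theta G$ is bounded. Thus every $P_j$ is $C^r$ and, uniformly for $|\theta|<1$,
\begin{equation}\label{Pj}
|P_j(\theta)-\hat z_j(\theta)|_j=O(j^{-2}),\qquad jL_jP_j'(\theta)=u_j+O(j^{-1}).
\end{equation}

\emph{Gluing.} For $-1<\theta<0$ we have
\[
\hat z_{j+1}(\theta)-\hat z_j(\theta+1)=\theta\,(z_{j+2}-2z_{j+1}+z_j),
\]
and by Lemma \ref{lem:scale},
\[
L_j(z_{j+2}-2z_{j+1}+z_j)=\frac1{\kappa j}\big[W_{t_j}(\zeta_j+u_j/j)-W_{t_j}(\zeta_j)\big]=O(j^{-2}).
\]
So the admissible orbits $(P_{j+1}(\theta))_{j\ge J}$ and $(P_j(\theta+1))_{j\ge J}$ are at distance $O(j^{-2})$, and they coincide by Lemma \ref{lem:shadow}(b). Consequently the formula $P(j+\theta)=P_j(\theta)$, for $j\ge J$ and $|\theta|<1$, defines a single $C^r$ curve. It satisfies $F(P(s))=P(s+1)$, and the remaining assertions follow from \eqref{uj} and \eqref{Pj}.
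\end{proof}

\subsection{The Fatou coordinate}

\begin{proof}[Proof of Lemma \ref{lem:fatou}]
In the variable $u=1/(\kappa t^m)$, the map $R$ becomes $T(u)=u+\chi((\kappa u)^{-1/m})$, with $\chi$ holomorphic near $0$ and $\chi(0)=1$. Hence, on a half-plane $\re u>u_0$,
\[
\re T(u)\ge\re u+\tfrac12,\qquad T'(u)=1+O(|u|^{-1-1/m}).
\]
It follows that $(T^j)'=\prod_{i<j}T'\circ T^i$ converges uniformly there to a holomorphic function of the form $1+O((\re u)^{-1/m})$. Fix a real $u_1>u_0$. Then $\Phi(u)=\lim_j(T^j(u)-T^j(u_1))$ exists and is a primitive of that function. It is real on the real axis, and
\[
\Phi(T(u))-\Phi(u)=\lim_j\big(T^{j+1}(u)-T^j(u)\big)=1 .
\]
As $u\to+\infty$ we have $\Phi'(u)\to1$ and, by Cauchy's inequalities, $\Phi''(u)=O(1/u)$. The inverse $\Phi^{-1}$, defined on a real half-line, has the same two properties. The function $\Psi=(\kappa\,\Phi^{-1})^{-1/m}$ is then as required.
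\end{proof}

\subsection{The borderline example}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Near $0$ the function $q$ is $C^{3l-2}$, and its derivatives up to that order vanish at $0$. So $F$ is in case 3 with $b_l=-l$. Also $F\circ\hat K-\hat K\circ\hat R=(0,q(t))$, which gives \eqref{error} with $n=l-1$.

Suppose that $K$ and $R(t)=t-t^l+\gamma t^{2l-1}+O(t^{2l})$ exist. Take $t_0>0$ small, and let $t_j=R^j(t_0)$ and $(x_j,y_j)=K(t_j)$. Put $\phi(t)=t^{-m}/m$, where $m=l-1$. If $\eta=O(t^{2l-1})$, Taylor's formula gives
\begin{equation}\label{phi}
\phi(t-t^l+\eta)-\phi(t)=1+\tfrac l2\,t^m-t^{-l}\eta+O(t^{2m}).
\end{equation}
In particular $x_j^m\sim t_j^m\sim1/(mj)$. Since $x_j-t_j=O(t_j^l)$, the sequence $\Delta_j=\phi(x_j)-\phi(t_j)$ is bounded.

On the other hand, $\eta_j=y_j+x_j^l$ satisfies $\eta_{j+1}=\eta_j+q(x_j)$ and $\eta_j\to0$. So $-\eta_j=\sum_{i\ge j}q(x_i)$ is positive and of exact order $j^{-2-1/m}/\log j$. As $x_{j+1}=x_j-x_j^l+\eta_j$, applying \eqref{phi} to both sequences gives
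\[
\Delta_{j+1}-\Delta_j=\gamma\,t_j^m-x_j^{-l}\eta_j+O(j^{-1-1/m}).
\]
The first term is $(\gamma+o(1))/(mj)$ and vanishes if $\gamma=0$. The second one is positive and of exact order $1/(j\log j)$. Whatever the value of $\gamma$, the increments eventually have constant sign and a divergent sum. This contradicts the boundedness of $\Delta_j$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have obtained the stable curves of a nilpotent parabolic point, with their regularity and their \emph{a posteriori} estimates, from a single contraction in a space of bounded sequences. The three cases enter only through the weights and through the fact that $A$ has the eigenvalues $-1$ and $\lambda>0$. The curve has the regularity of the map, away from the fixed point, as soon as $r>k$ in case 1 and $r>2l-1$ in cases 2 and 3.

The eigenvalue $-1$ corresponds to shifts in time and produces the only resonance, at order $\nu=m$. If $r\ge r_*$, the coefficient of $t^{2N-1}$ in $R$ removes it. Otherwise the curve is still $C^r$, but an arbitrarily small loss in the estimate at that order may be unavoidable, as Proposition \ref{prop:example} shows.

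\begin{thebibliography}{99}

\bibitem{Ab} M. Abate, Diagonalization of nondiagonalizable discrete holomorphic dynamical systems, \emph{Amer. J. Math.} 122 (2000), 757--781.

\bibitem{BMS} I. Baldom\'a, P. Mart\'in and D. Scarcella, Degenerate fixed points of maps in Banach spaces and lattices with decay and their invariant manifolds, arXiv:2607.25577.

\bibitem{CF} C. Cuf\'i-Cabr\'e and E. Fontich, Differentiable invariant manifolds of nilpotent parabolic points, \emph{Discrete Contin. Dyn. Syst.} 41 (2021), 4667--4704; arXiv:2010.02790.

\bibitem{CF2} C. Cuf\'i-Cabr\'e and E. Fontich, Invariant manifolds of maps and vector fields with nilpotent parabolic tori, arXiv:2310.05630.

\bibitem{Fe} C. Fefferman, Invariant curves for degenerate hyperbolic maps of the plane, arXiv:2108.04887.

\bibitem{Fo} E. Fontich, Stable curves asymptotic to a degenerate fixed point, \emph{Nonlinear Anal.} 35 (1999), 711--733.

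\bibitem{Ha} M. Hakim, Analytic transformations of $(\C^p,0)$ tangent to the identity, \emph{Duke Math. J.} 92 (1998), 403--428.

\bibitem{Ir} M. C. Irwin, On the stable manifold theorem, \emph{Bull. London Math. Soc.} 2 (1970), 196--198.

\bibitem{KF} V. V. Kozlov and S. D. Furta, \emph{Asymptotic Solutions of Strongly Nonlinear Systems of Differential Equations}, Springer, 2013.

\bibitem{Le} P. L\'evy, Fonctions \`a croissance r\'eguli\`ere et it\'eration d'ordre fractionnaire, \emph{Ann. Mat. Pura Appl.} 5 (1928), 269--298.

\bibitem{Mc} R. McGehee, A stable manifold theorem for degenerate fixed points with applications to celestial mechanics, \emph{J. Differential Equations} 14 (1973), 70--88.

\bibitem{Mi} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{PPW} I. Panageas, G. Piliouras and X. Wang, First-order methods almost always avoid saddle points: the case of vanishing step-sizes, arXiv:1906.07772.

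\bibitem{Sz} G. Szekeres, Regular iteration of real and complex functions, \emph{Acta Math.} 100 (1958), 203--258.

\bibitem{ZZ} W. Zhang and W. Zhang, On invariant manifolds and invariant foliations without a spectral gap, \emph{Adv. Math.} 303 (2016), 549--610.

\end{thebibliography}

\end{document}
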